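\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calX}{\mathcal X}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Div}{div}

\title[Well-posedness for free boundary hard phase fluids]{A short proof of well-posedness for free boundary hard phase fluids in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miao, Shahshahani and Wu proved local well-posedness of the free boundary problem for the hard phase model, an irrotational relativistic liquid in which sound travels as fast as light. We give a short proof of their theorem, in the same regularity class, from one energy inequality and standard elliptic regularity. No boundary estimate for the gradient of a wave is needed, because every boundary source is the time derivative of a function of finite energy and can be absorbed into the unknown. The same inequality propagates the constraints.
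\end{abstract}
\maketitle

\section{Introduction}

We work on Minkowski space $\bbR^{1+3}$, with signature $(-,+,+,+)$ and rectangular coordinates $(x^0,x)=(t,x)$. A hard phase fluid \cite{Ch} occupying a region $\Omega$ is described by a future-directed timelike vectorfield $V$ which is closed and divergence free. Its length $\sigma$ is the enthalpy, and the pressure is $\frac12(\sigma^2-c^4)$, where $c$ is the speed of light. Let $\Omega_t$ be the time slices of $\Omega$ and let $\pa\Omega=\bigcup_t\pa\Omega_t$. If the fluid is surrounded by vacuum, the unknowns $(V,\sigma,\Omega)$ satisfy
\begin{equation}\label{eq:HP}
\begin{cases}
-V_\mu V^\mu=\sigma^2,\quad \nabla_\mu V^\mu=0,\quad dV=0&\text{in }\Omega,\\
\sigma^2=c^4,\quad V\text{ is tangent to }\pa\Omega&\text{on }\pa\Omega.
\end{cases}
\end{equation}

The data consist of a domain $\Omega_0$ and a vectorfield $V_0$ on it whose spatial part is curl free. The equations in the first line of \eqref{eq:HP} then determine $\sigma_0$, and successively the initial values of the time derivatives of $V$ and $\sigma^2$. We assume
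\begin{equation}\label{eq:data}
\sigma_0^2\ge c^4,\ \ V_0^0>0\quad\text{in }\Omega_0,\qquad
\sigma_0^2=c^4,\ \ \nabla_\mu\sigma_0^2\nabla^\mu\sigma_0^2\ge c_0^2c^4>0\quad\text{on }\pa\Omega_0 .
\end{equation}
The last inequality is the Taylor sign condition. Let $D=V^\mu\nabla_\mu$, let $B\subset\bbR^3$ be the unit ball, and suppose there is a diffeomorphism $Y:\overline{\Omega}_0\to\overline B$. The regularity and compatibility conditions of \cite{MSW} are
\begin{equation}\label{eq:reg}
\begin{aligned}
Y&\in H^n(\Omega_0),&&2n\le K+2,\\
D^kV_0,\ D^{k+1}\sigma_0^2&\in H^n(\Omega_0),&&k\le K+1,\quad 2n+k\le K+2,\\
D^{K+1}V_0&\in L^2(\pa\Omega_0),\\
D^k(\sigma_0^2-c^4)&\in H^1_0(\Omega_0),&&k\le K+1.
\end{aligned}
\end{equation}
The purpose of this paper is to give a short proof of the following result, which is Theorem~1.1 of \cite{MSW} with an explicit range of $K$.

\begin{theorem}[Miao--Shahshahani--Wu]\label{thm:main}
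Let $K\ge12$ and let the data satisfy \eqref{eq:data} and \eqref{eq:reg}. Then for some $T_0>0$ problem \eqref{eq:HP} has a solution $(V,\sigma,\Omega)$ on $[0,T_0]$ with these data, such that \eqref{eq:reg} holds on every slice $\Omega_t$ with norms bounded uniformly in $t$. The domain and the solution are unique in this class.
\end{theorem}

\begin{remark}
As in \cite[Remark 1.4]{MSW}, the boundary value in the third line of \eqref{eq:reg} is taken in the weak sense. It is spelled out in Section~\ref{sec:data}.
\end{remark}

\begin{remark}
The time $T_0$ depends only on $K$, $c$, $c_0$, the norms in \eqref{eq:reg}, and the Lipschitz constants of $Y$ and $Y^{-1}$. We keep $c$ fixed and do not discuss the Newtonian limit, which is a separate theorem in \cite{MSW}.
\end{remark}

\subsection{Earlier works}
Wu \cite{Wu97,Wu99} found that the water wave equations become quasilinear after one material derivative; see also \cite{CL}. For compressible liquids, existence was obtained by Nash--Moser iteration by Lindblad \cite{Lin} and, in the relativistic case, by Trakhinin \cite{Tr}. Oliynyk \cite{Ol} constructed relativistic liquid bodies from wave equations with acoustic boundary conditions. For the hard phase model, Miao, Shahshahani and Wu \cite{MSW} gave a simpler proof based on the system \eqref{eq:QL} below, and their method was carried over to general relativity in \cite{MS,HHM}. Ginsberg and Lindblad \cite{GL} gave another proof by tangential smoothing. Recently Luo and Zhang \cite{LZ} treated Newtonian liquids at low regularity by a regularized time discretization.

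The closest work to ours is \cite{MSW}. From it we take the system \eqref{eq:QL}, the basic energy, the use of Galerkin's method, and the principle that one space derivative is worth two material derivatives. None of its results is used. Commuting only with $\pa_t$ and recovering space derivatives from elliptic estimates is classical for mixed problems \cite{DH,Koch}, and so is proving uniqueness of weak solutions by integrating in time \cite{Lad,LM}. The change of unknown described next is in the spirit of Alinhac's good unknown \cite{Al}.

\subsection{Main ideas}
Take $c=1$ and put $h=\frac12(\sigma^2-1)$ and $\Lambda=Dh$. In \eqref{eq:QL} the function $\Lambda$ solves a wave equation with Dirichlet condition, and $V$ solves a problem modeled on
\begin{equation*}
\Box u=0\quad\text{in }B,\qquad \ddot u+\pa_ru=g\quad\text{on }\pa B .
\end{equation*}
The usual energy estimate asks for $g\in L^1_tL^2(\pa B)$. After $K$ time derivatives, $g$ contains $\nabla\pa_t^K\Lambda$ and $\nabla\pa_t^{K-1}V$, whose boundary values are out of reach of the trace theorem. In \cite{MSW} they are controlled by two further multiplier estimates (Lemmas 2.4 and 2.5 there). These have to be carried through the commutator analysis and then proved again for weak solutions.

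We use instead the following observation. Suppose $g=\dot\gamma$, where $\gamma$ is defined on all of $B$. Multiplying the equation by $\dot u-\gamma$ gives
\begin{equation*}
\frac{d}{dt}\Big(\int_B\big(\tfrac12|\nabla_{t,x}u|^2-\gamma\dot u\big)+\frac12\int_{\pa B}(\dot u-\gamma)^2\Big)=\int_B\big(\nabla_x\gamma\cdot\nabla_xu-\dot\gamma\dot u\big).
\end{equation*}
So it suffices that $\gamma$ have finite energy in the interior, and $g$ need not have a trace at all. For the two terms above, this asks for $\pa_t^{K-1}\Lambda\in H^2$ and $\pa_t^{K-2}V\in H^2$. Both are elliptic estimates at a fixed time. As a result the structure of the nonlinear terms plays no role in the estimates, and \eqref{eq:QL} is solved by a direct contraction argument.

To return from \eqref{eq:QL} to \eqref{eq:HP}, we define a potential $\phi$ by Bernoulli's law. All the constraints then reduce to the vanishing of the one-form $V-d\phi$, which follows from the same energy inequality.

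\subsection{Notation and conventions}
Replacing $V$ by $c^{-2}V$, we assume $c=1$. The indices $\mu,\nu,\lambda$ refer to rectangular coordinates. On $[0,T]\times B$ we use coordinates $(y^\alpha)=(t,y^a)$, with $\alpha,\beta\in\{0,\dots,3\}$, $a,b\in\{1,2,3\}$ and $y_a=y^a$. There we write
\begin{equation*}
\pa=(\pa_t,\pa_y),\qquad \dot u=\pa_tu,\qquad u^{(j)}=\pa_t^ju,\qquad u_{[j]}=u^{(j)}|_{t=0},\qquad Iu=\int_0^tu\,d\tau .
\end{equation*}
The \emph{weight} of $\pa_t^j\pa_y^n$ is $j+2n$. At a fixed time we set
\begin{equation*}
\|u\|_k=\sum_{j+2n\le k}\|u^{(j)}\|_{H^n(B)},\qquad |u|_k=\|u\|_k+\|\pa u\|_k .
\end{equation*}
Thus $|u|_0$ is the energy norm. These norms also make sense for a finite list of prescribed initial derivatives $u_{[j]}$. Suprema in time are essential suprema, $K\ge12$ is fixed, and $s=\lfloor K/2\rfloor$.

\section{General Identities and Estimates}

\subsection{The quasilinear system}
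For any vectorfield $V$ and function $h$, put
\begin{gather*}
\Lambda=Dh,\qquad P=-\nabla h,\qquad Z=DV+\nabla h,\qquad \kappa=\Box h+\nabla^\mu V^\nu\nabla_\mu V_\nu,\\
Q=4\nabla^\mu V^\nu\nabla_\mu\nabla_\nu h+2\nabla^\mu V^\nu\nabla_\mu V^\lambda\nabla_\lambda V_\nu .
\end{gather*}

\begin{lemma}\label{lem:id}
If $\Box V=0$, then
\begin{align}
\Box Du&=D\Box u+2\nabla^\mu V^\nu\nabla_\mu\nabla_\nu u\quad\text{for every function }u,\label{eq:id1}\\
D^2V_\mu+P^\nu\nabla_\nu V_\mu+\nabla_\mu\Lambda&=DZ_\mu+P^\nu(\nabla_\nu V_\mu-\nabla_\mu V_\nu),\label{eq:id2}\\
\Box\Lambda-Q&=D\kappa-2\nabla^\mu V^\nu\nabla_\mu Z_\nu.\label{eq:id3}
\end{align}
\end{lemma}
\begin{proof}
The first two identities follow from $[\nabla_\mu,D]=\nabla_\mu V^\nu\nabla_\nu$. The same rule and \eqref{eq:id1} give
\begin{equation*}
D\kappa=\Box\Lambda-2\nabla^\mu V^\nu\nabla_\mu\nabla_\nu h+2\nabla^\mu V^\nu(\nabla_\mu DV_\nu-\nabla_\mu V^\lambda\nabla_\lambda V_\nu).
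\end{equation*}
Substituting $DV=Z-\nabla h$ yields \eqref{eq:id3}.
\end{proof}

For a solution of \eqref{eq:HP} and $h=\frac12(\sigma^2-1)$ we have $\Box V=0$, $Z=0$ and $\kappa=0$. Hence
\begin{equation}\label{eq:QL}
\begin{cases}
\Box V=0,\quad \Box\Lambda=Q,\quad Dh=\Lambda&\text{in }\Omega,\\
D^2V+P^\nu\nabla_\nu V=-\nabla\Lambda,\quad \Lambda=0&\text{on }\pa\Omega .
\end{cases}
\end{equation}

We parameterize $\Omega$ by $(t,y)\mapsto(t,X(t,y))$, where $X(0,\cdot)=Y^{-1}$ and $D=V^0\pa_t$, and we keep the same letters for functions in the new coordinates. The unknown is $U=(V,\Lambda)$, where $V$ stands for its four rectangular components. It determines $X$, $h$ and an auxiliary vector $w$ through
\begin{equation}\label{eq:ODE}
\dot X^i=V^i/V^0,\qquad \dot h=\Lambda/V^0,\qquad w=(U,\pa_yX,\pa_yh).
\end{equation}
Note that $\dot w$ is a smooth function of $(U,\pa U)$. The Jacobian $J=|\det\pa_yX|$, the inverse metric $m^{\alpha\beta}$ in the coordinates $(t,y)$, and $\nabla h$ are smooth functions of $w$. We have $m^{00}=-1$, and $(m^{ab})$ is positive definite because $\pa_t$ is timelike.

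Since $h=0$ on $[0,T]\times\pa B$, we have $P^\beta=(-y^b\pa_bh)\,y_am^{a\beta}$ there. By \eqref{eq:data} there is $c_1>0$ such that $-y^b\pa_bh\ge2c_1$ on $\pa B$ at $t=0$. Fix a smooth function $\chi\ge c_1/2$ with $\chi(r)=r$ for $r\ge c_1$, and set
\begin{equation*}
\theta=(V^0)^{-2}\chi(-y^b\pa_bh),\qquad G^{\alpha\beta}=\theta\,m^{\alpha\beta}.
\end{equation*}
Then
\begin{equation}\label{eq:G}
\pa_\alpha(G^{\alpha\beta}\pa_\beta u)=\theta\Box u+Jm^{\alpha\beta}\pa_\alpha(\theta/J)\,\pa_\beta u .
\end{equation}
As long as $-y^b\pa_bh\ge c_1$ on $\pa B$, we also have $y_aG^{a\beta}=(V^0)^{-2}P^\beta$ on $\pa B$. So \eqref{eq:QL} takes the form
\begin{equation}\label{eq:Lag}
\begin{cases}
\pa_\alpha(G^{\alpha\beta}\pa_\beta U)=f_0+M^a\pa_aw&\text{in }B,\\
\ddot V+y_aG^{a\beta}\pa_\beta V=g,\quad \Lambda=0&\text{on }\pa B,
\end{cases}
\end{equation}
with $g=-(V^0)^{-1}\dot V^0\dot V-(V^0)^{-2}\nabla\Lambda$. To solve \eqref{eq:Lag} we use only the signs of $G^{00}$ and $(G^{ab})$ and the fact that
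\begin{equation}\label{eq:structure}
G=G(y,w),\qquad f_0=f_0(y,w,\pa U),\qquad M=M(y,w,\pa U),\qquad g=g(w,\dot V,\pa\Lambda)
\end{equation}
are smooth functions for $w$ near its initial values. In particular $g$ is defined in all of $B$.

\subsection{Products}
\begin{lemma}\label{lem:prod}
Let $l\ge8$ and $0\le k\le l$. Every term in the Leibniz expansion of $\|uv\|_k$ is at most $C\|u\|_l\|v\|_k$, and those in which $u$ is differentiated are at most $C\|u\|_l\|v\|_{k-1}$. If $\Phi$ is smooth and $\|u\|_l,\|u'\|_l\le R$, then
\begin{equation*}
\|\Phi(y,u)\|_l\le C_R,\qquad \|\Phi(y,u)-\Phi(y,u')\|_k\le C_R\|u-u'\|_k .
\end{equation*}
The bounds for $uv$ and $\Phi$ also hold with $|\cdot|$ in place of $\|\cdot\|$.
\end{lemma}
\begin{proof}
Since $H^2(B)\subset L^\infty(B)$, the norm $\|u\|_l$ bounds the derivatives of weight at most $l-4$ in $L^\infty$. If the weight falling on $u$ is at most $l-4$, put that factor in $L^\infty$. Otherwise it is at least $5$, so the weight on $v$ is at most $k-5$, and we put $v$ in $L^\infty$. In the chain rule for $\Phi(y,u)$, all factors but one have weight at most $l/2\le l-4$. The remaining claims follow from the mean value formula and the product rule.
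\end{proof}

\section{The Linear Theory}

We study the equation $\pa_\alpha(G^{\alpha\beta}\pa_\beta u)=f$ with one of the boundary conditions
\begin{equation*}
\text{(D)}\quad u=0,\qquad\qquad\text{(N)}\quad \ddot u+y_aG^{a\beta}\pa_\beta u=g .
\end{equation*}
In this section $G$ is any symmetric matrix which, for some constants $1\le A\le R$ and $T\le1/R$, satisfies
\begin{equation}\label{eq:coef}
-G^{00}\ge A^{-1},\qquad (G^{ab})\ge A^{-1},\qquad \|G\|_K\le A,\qquad \|\dot G\|_K\le R\qquad\text{on }[0,T].
\end{equation}
Constants $C_A$ do not depend on $R$. In case (N) let $\calV=H^1(B)$ and $\calH=L^2(B)\times L^2(\pa B)$. The map $\varphi\mapsto(\varphi,\varphi|_{\pa B})$ embeds $\calV$ densely in $\calH$, so $\calV\subset\calH\subset\calV^*$. In case (D) let $\calV=H^1_0(B)$ and $\calH=L^2(B)$, and omit all boundary terms and boundary sources below.

\subsection{Weak solutions and the energy inequality}
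We first allow sources of a special form:
\begin{equation}\label{eq:basic}
\pa_\alpha S^\alpha=0\ \text{ in }B,\qquad \pa_t(\dot u-\gamma)+y_aS^a=0\ \text{ on }\pa B,\qquad\text{where }S^\alpha=G^{\alpha\beta}\pa_\beta u-F^\alpha .
\end{equation}
We call $S=G\pa u-F$ the \emph{flux} and $\pi=(-S^0,(\dot u-\gamma)|_{\pa B})$ the \emph{momentum}. Define $\Div S\in\calV^*$ by $\langle\Div S,\varphi\rangle=-\int_BS^a\pa_a\varphi$. A \emph{weak solution} with data $(u_0,\pi_0)\in\calV\times\calH$ is a function $u\in L^\infty_t\calV\cap W^{1,\infty}_t\calH$ such that
\begin{equation}\label{eq:weak}
u(0)=u_0,\qquad \pi=\pi_0+I\Div S .
\end{equation}

\begin{lemma}\label{lem:energy}
Let $F\in W^{1,\infty}_tL^2(B)$ and $\sup|\gamma|_0<\infty$. For any data there is a unique weak solution, and
\begin{equation}\label{eq:energy}
|u(t)|_0+\|\pi(t)\|_{\calH}\le C_A\Big(\|u_0\|_{\calV}+\|\pi_0\|_{\calH}+\|(F,\gamma)(0)\|_{L^2(B)}+\int_0^t\big(\|\dot F\|_{L^2(B)}+|\gamma|_0\big)\Big).
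\end{equation}
Existence and uniqueness persist if $F$ is replaced by $F+\calK u$, where $\calK$ is linear, $\calK u(0)=0$, and $\|\pa_t\calK u(t)\|_{L^2}\le C\sup_{[0,t]}|u|_0$.
\end{lemma}
\begin{proof}
Replacing $(u,F,\gamma)$ by $(u-I\gamma,\,F-G\pa I\gamma,\,0)$ changes neither $S$ nor $\pi$. Since $RT\le1$, it increases the right side of \eqref{eq:energy} at most by a factor $C_A$. So we may assume $\gamma=0$.

Suppose first that $\dot u\in L^\infty_t\calV$ and $\ddot u\in L^\infty_t\calH$, and let
\begin{equation*}
E=\frac12\int_B\big(-G^{00}\dot u^2+G^{ab}\pa_au\,\pa_bu\big)+\frac12\int_{\pa B}\dot u^2 .
\end{equation*}
In the identity $\langle\dot\pi-\Div S,\dot u\rangle=0$ the two terms $G^{0a}\dot u\,\pa_a\dot u$ cancel, which leaves
\begin{equation*}
\frac{d}{dt}\Big(E-\int_BF^a\pa_au\Big)\le-\int_B\dot F^\alpha\pa_\alpha u+C_ARE .
\end{equation*}
Now \eqref{eq:energy} follows from the Cauchy--Schwarz and Gronwall inequalities.

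For existence, take increasing finite dimensional subspaces $\calV_n$ with dense union in $\calV$. Requiring $u_n(t)\in\calV_n$ and $\langle\dot\pi-\Div S,\varphi\rangle=0$ for $\varphi\in\calV_n$ gives a linear second order ODE with positive definite leading matrix. By density we can choose $u_n(0),\dot u_n(0)\in\calV_n$ so that the data converge to $(u_0,\pi_0)$ in $\calV\times\calH$. The computation above applies to $u_n$, and a weak-$*$ limit satisfies \eqref{eq:weak} and \eqref{eq:energy}.

For uniqueness, let $u$ be a weak solution with zero data and $F=0$. Integrating \eqref{eq:weak} in time shows that $v=Iu$ is a weak solution with zero data and flux $G\pa v-I(\dot G\pa v)$. It is regular enough for the computation above, so $|v(t)|_0\le C\int_0^t|v|_0$, and $v=0$. The last assertion follows from \eqref{eq:energy} by Picard iteration and Gronwall's inequality.
\end{proof}

\subsection{Sobolev estimates}
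We recall the regularity theorem for the Dirichlet and Neumann problems with coefficients in $H^s(B)$; see for instance \cite[Section 3]{CS}. Let $1\le n\le s$ be an integer. If $v\in\calV$ and
\begin{equation*}
\int_BG^{ab}\pa_bv\,\pa_a\varphi=\int_B(\psi^a\pa_a\varphi+\psi^0\varphi)+\int_{\pa B}\psi\varphi\qquad\text{for all }\varphi\in\calV,
\end{equation*}
then, whenever the right side is finite,
\begin{equation}\label{eq:ell}
\|v\|_{H^{n+1}}\le C_A\Big(\|v\|_{H^1}+\sum_a\|\psi^a\|_{H^n}+\|\psi^0\|_{H^{n-1}}+\|\psi\|_{H^{n-1/2}(\pa B)}\Big).
\end{equation}
We apply this to the weak form of our problem differentiated $i$ times in $t$:
\begin{equation}\label{eq:diff}
\int_B\pa_t^i(G^{a\beta}\pa_\beta u)\,\pa_a\varphi=\int_B\big(\pa_t^{i+1}(G^{0\beta}\pa_\beta u)-f^{(i)}\big)\varphi+\int_{\pa B}\big(g^{(i)}-u^{(i+2)}\big)\varphi,\qquad\varphi\in\calV .
\end{equation}
We say that $u$, or a list of initial derivatives, is \emph{compatible to order $k$} at a given time if $u,\dots,u^{(k)}\in\calV$, $u^{(k+1)}\in L^2(B)$, and \eqref{eq:diff} holds for $0\le i\le k-1$. For $i=k-1$ the boundary value of $u^{(k+1)}$ is to be read as some function $u_*\in L^2(\pa B)$.

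\begin{lemma}\label{lem:sob}
Let $2\le k\le K$, and let $u$ be compatible to order $k$ at some time. The following estimates hold at that time, whenever their right sides are finite.
\begin{enumerate}
\item[(a)] $|u|_k\le C_A\big(|u^{(k)}|_0+|u|_{k-1}+\|f\|_{k-2}+|g|_{k-2}\big)$.
\item[(b)] In case \textup{(D)}, $|\pa\dot u|_{k-2}\le C_R\big(|u|_k+\|\dot f\|_{k-2}\big)$.
\item[(c)] For $1\le i\le k$, $\|u^{(i)}\|_{H^{(k+2-i)/2}}\le C_R\big(|u|_k+\|\dot f\|_{k-2}+|\dot g|_{k-2}+\|u_*\|_{L^2(\pa B)}\big)$.
\end{enumerate}
\end{lemma}
Part (c) is used only to construct a starting point for the iteration.
\begin{proof}
By \eqref{eq:diff}, estimate \eqref{eq:ell} applies to $v=u^{(i)}$ with
\begin{equation*}
\psi^a=-G^{a0}u^{(i+1)}-[\pa_t^i,G^{a\beta}]\pa_\beta u,\qquad
\psi^0=\pa_t^{i+1}(G^{0\beta}\pa_\beta u)-f^{(i)},\qquad
\psi=g^{(i)}-u^{(i+2)} .
\end{equation*}

(a) We must bound $\|u^{(i)}\|_{H^{n+1}}$ for $i+2n=k$ and $n\ge1$. By Lemma~\ref{lem:prod},
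\begin{equation*}
\|\psi^a\|_{H^n}+\|\psi^0\|_{H^{n-1}}+\|g^{(i)}\|_{H^n}\le C_A\big(|u|_{k-1}+\|f\|_{k-2}+|g|_{k-2}\big).
\end{equation*}
By the trace theorem only $\|u^{(i+2)}\|_{H^n}$ remains. For $n=1$ it is bounded by $|u^{(k)}|_0$, and we conclude by induction on $n$.

(b), (c) The only norms not already contained in $|u|_k$ are those of $u^{(i)}$ with $i+2n=k+1$ and $i,n\ge1$. We need $H^{n+1}$ in (b) and $H^{n+1/2}$ in (c). The commutator in $\psi^a$ consists of Leibniz terms of $\pa_t^{i-1}(\dot G\pa u)$, so Lemma~\ref{lem:prod} now gives
\begin{equation*}
\|\psi^a\|_{H^n}+\|\psi^0\|_{H^{n-1}}+\|g^{(i)}\|_{H^n}\le C_R\big(|u|_k+\|\dot f\|_{k-2}+|\dot g|_{k-2}\big).
\end{equation*}
This settles case (D). In case (N), let $v'\in H^1$ solve $\int_B(G^{ab}\pa_bv'\pa_a\varphi+v'\varphi)=-\int_{\pa B}u^{(i+2)}\varphi$. The solution operator maps $H^{r-1/2}(\pa B)$ to $H^{r+1}(B)$ for integers $0\le r\le s$, hence for $r=n-\frac12$ by interpolation. So $u^{(i+2)}\in H^{n-1}(\pa B)$ implies $v'\in H^{n+1/2}$, while $u^{(i)}-v'\in H^{n+1}$ by \eqref{eq:ell}. The hypothesis on $u^{(i+2)}$ holds for $n=1$ because $u_*\in L^2(\pa B)$, and for larger $n$ by induction and the trace theorem.
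\end{proof}

\subsection{Higher regularity}
Let $2\le k\le K$, and let $f=f_0+M^a\pa_aw$ for given functions $f_0$, $M$, $w$ with $\sup\|M\|_K\le R$ and $\|M(0)\|_{K-1}\le A$. We measure the sources and the data by
\begin{align*}
N&=\sup_{[0,T]}\big(\|f_0\|_k+\|w\|_k+\|\dot w\|_k+|g|_{k-2}+|\dot g|_{k-2}\big),\\
N_0&=\big(|u|_k+\|f_0\|_{k-1}+\|w\|_k+|g|_{k-2}\big)\big|_{t=0}+\|(w_{[k-1]},g_{[k-1]})\|_{H^1}+\|u_*\|_{L^2(\pa B)} .
\end{align*}
By Lemma~\ref{lem:prod},
\begin{equation}\label{eq:f}
\|f(0)\|_{k-2}+\|f_{[k-1]}\|_{L^2}\le C_AN_0,\qquad \|f\|_{k-2}+\|\dot f\|_{k-2}\le C_RN .
\end{equation}

\begin{proposition}\label{prop:lin}
Suppose $N,N_0<\infty$ and $u_{[0]},\dots,u_{[k+1]}$ are compatible to order $k$. Then the equation $\pa_\alpha(G^{\alpha\beta}\pa_\beta u)=f$ with \textup{(D)} or \textup{(N)} has a unique solution with these initial derivatives and $\sup|u|_k<\infty$. It satisfies
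\begin{equation}\label{eq:lin}
\sup_{[0,T]}|u|_k\le e^{C_RT}(C_AN_0+C_RTN).
\end{equation}
It is compatible to order $k$ at every time, with $u_*$ bounded in $L^2(\pa B)$.
\end{proposition}
\begin{proof}
{\bf Step 1: Reduction to \eqref{eq:basic}.} Put
\begin{equation*}
\Gamma^a=M^aw^{(k-1)},\qquad F^a=I^{k-1}\Gamma^a,\qquad F^0=I(f-\pa_aF^a),\qquad \gamma=I(g-y_aF^a).
\end{equation*}
Then $\pa_\alpha F^\alpha=f$ and $\dot\gamma+y_aF^a=g$, so our problem is \eqref{eq:basic}. In particular uniqueness follows from Lemma~\ref{lem:energy}. We claim that for $0\le j\le k$
\begin{equation}\label{eq:Fgamma}
\|F^{(j+1)}\|_{L^2}+|\gamma^{(j)}|_0\le C_RN,\qquad \|F_{[j]}\|_{L^2}+\|\gamma_{[j]}\|_{H^1}\le C_AN_0 .
\end{equation}
We have $|\Gamma|_0+\|\ddot\Gamma\|_{L^2}\le C_RN$ and $|\Gamma(0)|_0\le C_AN_0$. Together with \eqref{eq:f} this covers every term except
\begin{equation*}
\pa_t^{k+1}F^0=f_0^{(k)}+[\pa_t^k,M^a]\pa_aw-\dot M^a\pa_aw^{(k-1)}-\pa_t\big((\pa_aM^a)w^{(k-1)}\big).
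\end{equation*}
Here $M^a\pa_aw^{(k)}$ has cancelled. The terms containing $\pa_aw^{(k-1)}$ are controlled by $\|\dot w\|_k$. The other terms of the commutator are at most $C\|\dot M\|_{K-1}\|\pa_yw\|_{k-2}$ by Lemma~\ref{lem:prod}. This proves \eqref{eq:Fgamma}.

By the divergence theorem, \eqref{eq:diff} is equivalent to $\pi^{(i+1)}=\Div S^{(i)}$. The prescribed initial derivatives and $u_*$ therefore define $S_{[j]}\in L^2$ and $\pi_{[j]}\in\calH$ for $j\le k$, with
\begin{equation}\label{eq:comp}
\pi_{[j]}=\Div S_{[j-1]},\qquad 1\le j\le k .
\end{equation}

{\bf Step 2: Regularity.} Let $u$ be the weak solution with data $(u_{[0]},\pi_{[0]})$. We show by induction on $j\le k$ that $|u|_j$ is bounded and that $u^{(j)}$ is a weak solution with flux $S^{(j)}$, boundary source $\gamma^{(j)}$ and data $(u_{[j]},\pi_{[j]})$. Assume this for $0,\dots,j-1$, and put
\begin{equation*}
v=u^{(j-1)},\qquad \Theta=\sum_{i=2}^j\binom ji G^{(i)}\pa u^{(j-i)}-F^{(j)} .
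\end{equation*}
Apart from $F^{(j+1)}$, the function $\dot\Theta$ consists of Leibniz terms of $\pa_t^j(\dot G\pa u)$ in which $\dot G$ is differentiated. So $\Theta\in W^{1,\infty}_tL^2$ by Lemma~\ref{lem:prod}. By the Leibniz rule, the flux of $v$ can be written as
\begin{equation}\label{eq:flux}
G\pa v+\big(S_{[j-1]}-G(0)(\pa u)_{[j-1]}\big)+I\big((j-1)\dot G\pa v+\Theta\big).
\end{equation}
By the last part of Lemma~\ref{lem:energy} there is a weak solution $z$ with data $(u_{[j]},\pi_{[j]})$, boundary source $\gamma^{(j)}$ and flux
\begin{equation*}
\tilde S=G\pa z+j\dot G\big((\pa u)_{[j-1]}+I\pa z\big)+\Theta .
\end{equation*}
Let $\tilde v=u_{[j-1]}+Iz$. Integrating \eqref{eq:weak} for $z$ in time and using \eqref{eq:comp}, we see that $\tilde v$ is a weak solution with the same data and boundary source as $v$, and with flux $S_{[j-1]}+I\tilde S$. This flux is \eqref{eq:flux} with $\tilde v$ in place of $v$. By uniqueness $\tilde v=v$, so $u^{(j)}=z$. Boundedness of $|u|_j$ is immediate for $j=1$ and follows from Lemma~\ref{lem:sob}(a) for $j\ge2$. This completes the induction.

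The functions $u^{(k)}$, $\gamma^{(k)}$ and $\pi^{(k)}$ are bounded in $H^1$, $H^1$ and $\calH$, and continuous in weaker norms. Hence they are weakly continuous in these spaces, and $u$ is compatible at every time.

{\bf Step 3: The estimate.} Apply \eqref{eq:energy} to $u^{(k)}$, for which the role of $F$ is played by $F^{(k)}-[\pa_t^k,G]\pa u$. The time derivative of the commutator is at most $C\|\dot G\|_K|u|_k$ in $L^2$. So \eqref{eq:Fgamma} gives
\begin{equation*}
|u^{(k)}(t)|_0\le C_AN_0+C_R\int_0^t(N+|u|_k).
\end{equation*}
The quantity $|u|_{k-1}+\|f\|_{k-2}+|g|_{k-2}$ obeys the same bound, by \eqref{eq:f} and the fundamental theorem of calculus. By Lemma~\ref{lem:sob}(a) so does $|u|_k$, and Gronwall's inequality gives \eqref{eq:lin}.
\end{proof}

\section{The Iteration: Proof of Theorem~\ref{thm:main}}

\subsection{The initial data}\label{sec:data}
The first line of \eqref{eq:HP}, the relation $h=\frac12(\sigma^2-1)$ and \eqref{eq:ODE} determine the initial derivatives of $V$, $X$, $h$ and $\Lambda$ recursively. Composition with the $H^{s+1}$ diffeomorphism $Y$ preserves $H^n$ for $n\le s+1$. Moreover $D^kU-(V^0)^kU^{(k)}$ is a sum of products of time derivatives of $U$, each of order less than $k$ and of total order $k$. By induction on $k$, lines one, two and four of \eqref{eq:reg} are therefore equivalent to
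\begin{equation}\label{eq:Lagdata}
X_{[0]}\in H^{s+1}(B),\qquad |U(0)|_K<\infty,\qquad h_{[0]},\Lambda_{[0]},\dots,\Lambda_{[K]}\in H^1_0(B).
\end{equation}
In particular $\|w(0)\|_K+\|\dot w(0)\|_K<\infty$.

We check that $U$ is compatible to order $K$ for \eqref{eq:Lag} at $t=0$. The derivation of \eqref{eq:QL} uses only the product rule. If it is differentiated at most $K-1$ times in $t$, then, as $K\ge12$, each product has at most one factor which is not Lipschitz, and that factor lies in $H^{-1}(B)$ at worst. So the initial derivatives satisfy, up to order $K-1$ and in the sense of distributions in $B$, both the interior equations of \eqref{eq:Lag} and the following consequence of \eqref{eq:id2}:
\begin{equation}\label{eq:inside}
\ddot V+(V^0)^{-2}P^\beta\pa_\beta V=g .
\end{equation}
Thus $\Lambda$ is compatible, and Lemma~\ref{lem:sob}(b) shows that $|g(0)|_{K-2}+|\dot g(0)|_{K-2}<\infty$.

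By \eqref{eq:Lagdata}, the initial derivatives of $(V^0)^{-2}P^\beta$ and $y_aG^{a\beta}$ have the same traces up to order $K-1$. Taking traces in \eqref{eq:inside} gives \eqref{eq:diff} for $V$ and $i\le K-2$. At order $K-1$, \eqref{eq:inside} says that $V_{[K+1]}$ equals $-(V^0)^{-2}P^b\pa_bV_{[K-1]}$ plus a function in $H^1$. On $\pa B$ the first term is a conormal derivative, which Green's formula defines as an element of $H^{-1/2}(\pa B)$. In other words, \eqref{eq:diff} with $i=K-1$ defines the weak boundary value $V_*$ of $V_{[K+1]}$. Since $D^{K+1}V_0-(V^0)^{K+1}V_{[K+1]}\in H^1$, the third line of \eqref{eq:reg} means that $V_*\in L^2(\pa B)$. So $V$ is compatible too.

We also need one function which attains these initial derivatives. By Lemma~\ref{lem:sob}(c), $U_{[j]}\in H^{(K+2-j)/2}(B)$ for $1\le j\le K$. Extend these functions to $\bbR^3$, choose $\eta\in C_c^\infty(\bbR)$ equal to $1$ near $0$, and set
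\begin{equation*}
U^\circ=U_{[0]}+\sum_{j=1}^K\frac{t^j}{j!}\,\eta\big(t(1-\Delta)^{1/4}\big)U_{[j]} .
\end{equation*}
Then $U^\circ_{[j]}=U_{[j]}$ for $j\le K$. Since $|\pa_t^i(t^j\eta(tr))|\le Cr^{i-j}$ for $r>0$, Plancherel's theorem bounds $\sup|U^\circ|_K$ in terms of the data.

\subsection{Boundedness}
Let $\calX$ be the set of functions $U=(V,\Lambda)$ on $[0,T]\times B$ which have the prescribed initial derivatives up to order $K$ and satisfy $\sup|U|_K\le R$. For large $R$ it contains $U^\circ$. By weak-$*$ compactness it is complete for the metric $\sup|U-U'|_2$. We will choose $R$ depending on the data, and then $T$ small depending on $R$.

Given $U\in\calX$, define $w$ by \eqref{eq:ODE} and $G,f_0,M$ by \eqref{eq:structure}. For small $T$ we have $V^0\ge\frac12$, and Lemma~\ref{lem:prod} gives
\begin{equation*}
\|\dot w\|_K\le C_R,\qquad \|w\|_K\le\|w(0)\|_K+C_RT,\qquad \|w-w(0)\|_{L^\infty}\le C_RT,\qquad \|(\dot G,f_0,M)\|_K\le C_R .
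\end{equation*}
So \eqref{eq:coef} holds with $A$ determined by the data and with $C_R$ in place of $R$. We define $\tilde U=(\tilde V,\tilde\Lambda)$ by two applications of Proposition~\ref{prop:lin} with $k=K$ and the data of Section~\ref{sec:data}. The compatibility conditions and $N_0$ involve $U$ only through its initial derivatives of order at most $K$. Hence the former hold and the latter is bounded by the data.

First let $\tilde\Lambda$ solve the $\Lambda$-equation of \eqref{eq:Lag}, with these coefficients and sources and with condition (D). Here $N\le C_R$, so \eqref{eq:lin} and Lemma~\ref{lem:sob}(b) give
\begin{equation*}
|\tilde\Lambda|_K+|\pa\pa_t\tilde\Lambda|_{K-2}\le C_R .
\end{equation*}
It follows that $\xi=(w,\dot V,\pa\tilde\Lambda)$ satisfies $|\xi|_{K-2}+|\dot\xi|_{K-2}\le C_R$. By Lemma~\ref{lem:prod} so does $g=g(\xi)$. Now let $\tilde V$ solve the $V$-equation with condition (N) and this $g$. Again $N\le C_R$. By \eqref{eq:lin},
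\begin{equation*}
\sup|\tilde U|_K\le e^{C_RT}(C_0+C_RT),
\end{equation*}
where $C_0$ depends only on the data. For $R\ge2C_0+1$ and $T$ small, $U\mapsto\tilde U$ maps $\calX$ to itself.

\subsection{Convergence}
Let $U,U'\in\calX$, write $\delta$ for the difference of corresponding quantities, and put $d=\sup|\delta U|_2$. By Lemma~\ref{lem:prod}, $\|\delta w\|_2+\|\delta\dot w\|_2\le C_Rd$. The function $\delta\tilde U$ solves the linear problems with coefficients $G$, with $N_0=0$, and with sources
\begin{equation*}
\delta(f_0+M^a\pa_aw)-\pa_\alpha(\delta G^{\alpha\beta}\pa_\beta\tilde U')\ \text{ in }B,\qquad
\delta g-y_a\,\delta G^{a\beta}\pa_\beta\tilde V'\ \text{ on }\pa B .
\end{equation*}
By the mean value formula, the first source is a linear combination of $\pa_a\delta w$, with coefficients bounded in $\|\cdot\|_K$, and of $\delta w$, $\delta\dot w$, $\pa\delta U$, with coefficients bounded in $\|\cdot\|_{K-2}$. So Proposition~\ref{prop:lin} applies to $\delta\tilde\Lambda$ with $k=2$ and $N\le C_Rd$. Together with Lemma~\ref{lem:sob}(b) it gives
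\begin{equation*}
|\delta\tilde\Lambda|_2\le C_RTd,\qquad |\pa\pa_t\delta\tilde\Lambda|_0\le C_Rd .
\end{equation*}
Hence $|\delta\xi|_0+|\delta\dot\xi|_0\le C_Rd$. The second source is a linear combination of the components of $\delta\xi$, and its coefficients and their time derivatives have Lipschitz norms at most $C_R$. So $N\le C_Rd$ for $\delta\tilde V$ as well, and $\sup|\delta\tilde U|_2\le C_RTd$.

For small $T$ the map is a contraction, and its fixed point $U$ solves \eqref{eq:Lag}. On $\pa B$ we have $h=0$, since $h_{[0]}$ and $\Lambda$ vanish there. After decreasing $T$ once more, $-y^b\pa_bh\ge c_1$ on $\pa B$ and each $X(t,\cdot)$ is an embedding of $\overline B$. We obtain a solution of \eqref{eq:QL} on the domain with slices $\Omega_t=X(t,B)$, and $V=V^0\pa_t$ is tangent to $\pa\Omega$.

\subsection{Going back to \eqref{eq:HP}}
Since $\Omega_0$ is simply connected, the spatial part of $V_0$ has a potential. Extend it to a function $\phi$ on $\Omega$ by Bernoulli's law
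\begin{equation*}
D\phi=\tfrac12(V_\mu V^\mu-1)-h,\qquad\text{and set}\qquad \zeta=V-\nabla\phi,\qquad q=\Box\phi .
\end{equation*}
Then $V^\mu\zeta_\mu=\frac12(V_\mu V^\mu+1)+h$. So if $\zeta$ and $q$ vanish, \eqref{eq:HP} holds with $\sigma^2=1+2h$.

As $K\ge12$, the functions $U,X,h,\phi$ belong to $W^{5,\infty}([0,T]\times B)$, and the following computations are classical. We write $L(\cdots)$ for any linear combination of the listed quantities with coefficients in $W^{2,\infty}$. Differentiating the definition of $\phi$ and using \eqref{eq:id1} and \eqref{eq:id3}, we find
\begin{equation*}
Z_\mu=D\zeta_\mu+\zeta_\nu\nabla_\mu V^\nu,\qquad Dq=2\nabla^\mu V^\nu\nabla_\mu\zeta_\nu-\kappa,\qquad D\kappa=2\nabla^\mu V^\nu\nabla_\mu Z_\nu .
\end{equation*}
When $D$ is applied to the second identity, the terms containing $\nabla D\zeta$ cancel. Thus
\begin{equation}\label{eq:zeta}
\Box\zeta=-\nabla q,\qquad D^2q=L(\zeta,\pa\zeta).
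\end{equation}
At $t=0$ the quantities $\zeta$, $Z$, $\kappa$ and $\nabla_\mu V^\mu$ vanish by the choice of data. Hence so do $\pa\zeta$, $q$ and $Dq$. Let $e(t)=\sup_{[0,t]}|\zeta|_0$. By \eqref{eq:zeta},
\begin{equation}\label{eq:q}
\|q\|_{L^2}+\|\dot q\|_{L^2}\le Ce .
\end{equation}
Since $\ell\dot\zeta+\ell'\zeta=\pa_t\big(\ell\zeta+I((\ell'-\dot\ell)\zeta)\big)$, we also have
\begin{equation}\label{eq:L}
L(\zeta,\dot\zeta)=\dot\gamma\quad\text{for some $\gamma$ with }\gamma(0)=0\text{ and }|\gamma|_0\le Ce .
\end{equation}

For a vectorfield $W$ let $u_W=W^\mu\zeta_\mu$. By \eqref{eq:G} and \eqref{eq:zeta},
\begin{equation*}
\pa_\alpha(G^{\alpha\beta}\pa_\beta u_W-F_W^\alpha)=0,\qquad F_W^\alpha=-\theta qW^\alpha+\delta^\alpha_0\,IL(q,\zeta,\pa\zeta),
\end{equation*}
where $F_W(0)=0$ and $\|\dot F_W\|_{L^2}\le Ce$ by \eqref{eq:q}. On the boundary the left side of \eqref{eq:id2} vanishes. Contracting the right side with $W$ and using $dV=d\zeta$, we get
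\begin{equation}\label{eq:bc}
D^2u_W+Pu_W=Wu_P+L(\zeta,\dot\zeta)\qquad\text{on }\pa B .
\end{equation}
We now apply Lemma~\ref{lem:energy} to $u_W$ for two kinds of $W$.

\emph{The normal component.} For $W=P$, \eqref{eq:bc} reduces to $\ddot u_P=L(\zeta,\dot\zeta)$ on $\pa B$. By \eqref{eq:L} there is a function $\rho$ on $[0,T]\times B$ such that
\begin{equation*}
\rho=u_P\ \text{ on }\pa B,\qquad \rho(0)=\dot\rho(0)=0,\qquad |\dot\rho|_0\le Ce,\qquad |\rho|_0\le C\,Ie .
\end{equation*}
The function $u_P-\rho$ solves \eqref{eq:basic} in case (D), with zero data and $F=F_P-G\pa\rho$. By \eqref{eq:energy}, $|u_P|_0\le C\,Ie$.

\emph{The tangential components.} Let $W$ be one of the fields
\begin{equation*}
\pa_t,\qquad (1-|y|^2)\pa_a,\qquad y^a\pa_b-y^b\pa_a .
\end{equation*}
Then $y_aF_W^a=0$ on $\pa B$, and \eqref{eq:bc} reads
\begin{equation*}
\ddot u_W+y_aG^{a\beta}\pa_\beta u_W=(V^0)^{-2}Wu_P+L(\zeta,\dot\zeta).
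\end{equation*}
For the first two kinds of fields the whole right side is $L(\zeta,\dot\zeta)$. For $W=y^a\pa_b-y^b\pa_a$ it is $W\tilde\rho+L(\zeta,\dot\zeta)$, where $\tilde\rho=(V^0)^{-2}\rho$. Now $W\tilde\rho$ is the radial component of the divergence free field $(\pa_b\tilde\rho)\pa_a-(\pa_a\tilde\rho)\pa_b$, and we add this field to $F_W$. In all cases, by \eqref{eq:L}, $u_W$ solves \eqref{eq:basic} in case (N) with zero data, $(F,\gamma)(0)=0$ and $\|\dot F\|_{L^2}+|\gamma|_0\le Ce$. By \eqref{eq:energy}, $|u_W|_0\le C\,Ie$.

Since $P$ is transversal to the boundary, these fields together with $P$ span the tangent space at every point of $[0,T]\times\overline B$. So $\zeta$ is a linear combination of the $u_W$ with Lipschitz coefficients, and $e\le C\,Ie$. By Gronwall's inequality $\zeta=0$, and then $q=0$ by \eqref{eq:q}. This proves that $(V,\sigma,\Omega)$ solves \eqref{eq:HP} on $[0,T_0]$ with $T_0=T$.

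\subsection{Regularity and uniqueness}
By Proposition~\ref{prop:lin}, at every time $|U|_K\le R$ and $U$ is compatible to order $K$, with $V_*$ bounded in $L^2(\pa B)$. Also $X$ is bounded in $H^{s+1}(B)$. By the equivalences in Section~\ref{sec:data}, this is \eqref{eq:reg} on $\Omega_t$, with $Y=X(t,\cdot)^{-1}$.

Consider another solution in the same class with the same data. Its flow is bounded in $H^{s+1}$, being the flow of a vectorfield bounded in $H^{s+1}$. So its Lagrangian form $U'$ has $\sup|U'|_K<\infty$, has the same initial derivatives as $U$, and solves \eqref{eq:Lag} for a short time. After enlarging $R$ and decreasing $T$, both $U$ and $U'$ are fixed points of the contraction on $\calX$, so they agree near $t=0$. The argument can be restarted from any time in $[0,T_0)$, because \eqref{eq:data} was used only to ensure that $V$ is future-directed timelike with $V^0$ bounded below, and that $-y^b\pa_bh>0$ on $\pa B$. Hence the two solutions and their domains agree on $[0,T_0]$. This completes the proof of Theorem~\ref{thm:main}.\qed

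\end{document}
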